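\documentclass[12pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\NN}{\mathbb{N}}

\begin{document}
\title{\bf\Large Clustered Coloring of Graphs Excluding a Minor:\\ Lists and Odd Minors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu and Wood showed that graphs excluding a fixed minor and a $K_{s,t}$ subgraph can be colored with $s+2$ colors so that monochromatic components have bounded size. We prove that arbitrary lists of size $s+2$ suffice, which is optimal. From this we determine, for every minor-closed class, the least list size that guarantees bounded clustering. In particular, graphs with no $K_{s+1}$-minor are $s$-choosable with bounded clustering. This strengthens the clustered Hadwiger theorem of Dujmovi\'c, Esperet, Morin and Wood. We then turn to odd minors, and prove that graphs with no odd $K_{s+1}$-minor are $(s+2)$-colorable with bounded clustering. The previous bound was $2s$, and $s$ colors are necessary.
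\end{abstract}

\section{Introduction}

Hadwiger conjectured that $s$ colors suffice to properly color a graph with no $K_{s+1}$-minor. Gerards and Seymour conjectured the same for graphs with no odd $K_{s+1}$-minor. Recent preprints give counterexamples to both statements \cite{OpenAI,KSSW}. In the odd case, $(\frac32-o(1))s$ colors can be required.

The picture is different if small monochromatic components are allowed. A coloring of a graph has \emph{clustering} $\eta$ if no connected monochromatic subgraph has more than $\eta$ vertices. A graph is \emph{$k$-choosable with clustering $\eta$} if, whenever each vertex is given a list of at least $k$ colors, such a coloring can be chosen from the lists. Whatever the value of $\eta$, some graph with no $K_{s+1}$-minor needs $s$ colors \cite{EKKOS}. Table~\ref{history} lists some upper bounds.

\begin{table}[ht]
\caption{\label{history}Coloring $K_{s+1}$-minor-free graphs with bounded clustering}
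\begin{center}
\begin{tabular}{lcc}
\hline
 & colors & holds for lists\\
\hline
Kawarabayashi and Mohar \cite{KM} & $\lceil\frac{31}{2}(s+1)\rceil$ & yes\\
Van den Heuvel and Wood \cite{vdHW}; Dvo\v{r}\'ak and Norin \cite{DN} & $2s$ & \\
Liu and Wood \cite{LW} & $s+2$ & \\
Liu and Wood \cite{LWHajos} & $s+1$ & \\
Dujmovi\'c, Esperet, Morin and Wood \cite{DEMW} & $s$ & \\
this paper & $s$ & yes\\
\hline
\end{tabular}
\end{center}
\end{table}

\subsection{Main Results}

The main theorem of Liu and Wood \cite{LW} is that graphs with no $H$-minor and no $K_{s,t}$ subgraph are $(s+2)$-colorable with bounded clustering. We extend it to lists.

\begin{theorem}\label{subgraph}
For all $s,t\in\NN$ and every graph $H$ there exists $\eta\in\NN$ such that every graph with no $H$-minor and no $K_{s,t}$ subgraph is $(s+2)$-choosable with clustering $\eta$.
\end{theorem}

The number $s+2$ cannot be lowered, even without lists \cite{LW}. The case $s=1$ of Theorem~\ref{subgraph} is due to Crouch and Liu \cite{CL}, who built on work of Dvo\v{r}\'ak and Norin \cite{DNweak} for surfaces. For planar $H$, lists of size $s+1$ suffice \cite{LW}.

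Theorem~\ref{subgraph} leads to an exact answer for every minor-closed class. Let $I_n+P_m$ consist of an $m$-vertex path and $n$ further vertices, each adjacent to the whole path.

\begin{theorem}\label{classes}
Let $\mathcal G$ be a minor-closed class and let $k\in\NN$. The graphs in $\mathcal G$ are $k$-choosable with bounded clustering if and only if, for some $m\in\NN$, neither $K_{k,m}$ nor $I_{k-1}+P_m$ belongs to $\mathcal G$.
\end{theorem}

Theorems~\ref{subgraph} and~\ref{classes} are proved in Section~\ref{main}.

Both $K_{s,s}$ and $I_{s-1}+P_{s+1}$ have a $K_{s+1}$-minor, and both $K_{s+1,t}$ and $I_s+P_t$ contain $K_{s,t}$. Hence:

\begin{corollary}\label{hadwiger}
Graphs with no $K_{s+1}$-minor are $s$-choosable with bounded clustering. Graphs with no $K_{s,t}$-minor are $(s+1)$-choosable with bounded clustering.
\end{corollary}

Without lists, the ``if'' part of Theorem~\ref{classes} is the main result of \cite{DEMW}, which we do not use. Dvo\v{r}\'ak and Norin \cite{DN} proved the ``only if'' part, and the ``if'' part for classes of bounded treewidth. They conjectured the general case in a stronger form concerning islands, which we do not address. They also proved the first statement of Corollary~\ref{hadwiger} for $s\leq8$, and in 2017 announced it for all $s$. To our knowledge that proof has not appeared.

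\subsection{Excluded Odd Minors}

Kawarabayashi \cite{Kawa} showed that graphs with no odd $K_{s+1}$-minor are $496(s+1)$-colorable with bounded clustering. The number of colors was lowered to $10s-3$ by Kang and Oum \cite{KO}, to $8s-4$ by Liu and Wood \cite{LW}, and to $2s$ by Steiner \cite{Steiner}. We show that the bound obtained in \cite{LW} for minors holds for odd minors too.

\begin{theorem}\label{odd}
For every $s\in\NN$ there exists $\eta\in\NN$ such that every graph with no odd $K_{s+1}$-minor is $(s+2)$-colorable with clustering $\eta$.
\end{theorem}

Theorem~\ref{odd} is proved in Section~\ref{oddsec}. It shows that the clustered version of the Gerards--Seymour conjecture is true up to two colors, whereas the conjecture itself fails by a constant factor. We have not been able to decide whether $s$ colors suffice. There is no list version, since complete bipartite graphs have no odd $K_3$-minor and need arbitrarily long lists.

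\subsection{Standard Definitions}

Graphs are finite and simple, and $[n]:=\{1,\dots,n\}$. For a set $C$ of vertices, $N(C)$ is the set of vertices outside $C$ with a neighbor in $C$. Two disjoint sets or subgraphs are \emph{adjacent} if an edge joins them. An \emph{$L$-coloring} gives each vertex $v$ a color from its list $L(v)$. The \emph{torso} of a bag in a tree decomposition is the subgraph it induces, with its intersection with each neighboring bag made into a clique. An \emph{odd $K_n$-minor} consists of $n$ disjoint trees, each properly colored red and blue, such that every two are joined by a monochromatic edge. In a proof, \emph{bounded} means at most a function of the parameters fixed in the statement.

\section{Preparing the Lists}

To prove Theorem~\ref{subgraph} we color the vertices in an order in which each vertex must avoid the colors of at most $s-1$ earlier neighbors, and all the other edges form a graph of bounded degree. Decompositions of this kind appear in \cite{EKKOS,LWquasi}. Each vertex is left with three colors, but we do not know in advance which three, so the case $s=1$ cannot simply be applied. We use two tools that do not need this knowledge. In the tree-like parts of the graph, we delete one color from each list beforehand, so that \emph{every} coloring has bounded clustering (this section). In the surface parts, we remove small configurations that can be colored from \emph{any} lists of size three (Section~\ref{surfaces}).

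We start with a known bound on strong coloring numbers. Given a linear order $\preceq$ of the vertices, let $S(z)$ be the set of vertices $w\preceq z$ that are joined to $z$ by a path of length at most $3$ whose internal vertices all come after $z$.

\begin{theorem}[\cite{HOQRS}]\label{order}
For every $h\in\NN$ there exists $b\in\NN$ such that every graph $G$ with no $K_h$-minor has an order with $|S(z)|\leq b$ for all $z$. In particular, each vertex has at most $b$ earlier neighbors, and $|E(G)|\leq b|V(G)|$.
\end{theorem}

The next lemma is also known; see \cite{LW}.

\begin{lemma}\label{growth}
If in addition $G$ has no $K_{s,t}$ subgraph, then for each $Y\subseteq V(G)$, at most $(b+2^bt)|Y|$ vertices outside $Y$ have $s$ or more neighbors in $Y$.
\end{lemma}

\begin{proof}
For such a vertex $v$, pick $s$ neighbors in $Y$, and let $z$ be the last of them. Either $v\in S(z)$, or all $s$ neighbors lie in $S(z)$. So each $z$ arises at most $b+2^bt$ times.
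\end{proof}

Let $(V_x:x\in V(T))$ be a partition of the vertices of a graph $J$ into possibly empty parts, indexed by a tree $T$. A \emph{cross edge} has its ends in distinct parts $V_x$ and $V_y$, and its \emph{route} is the $x$--$y$ path in $T$. The partition is \emph{$b$-sparse} if each edge of $T$ is on the routes of at most $b$ cross edges, each node of $T$ is internal to the routes of at most $b$ cross edges, and each vertex of $J$ is an end of at most $b$ cross edges.

\begin{lemma}\label{prune}
For all $b,c,n\in\NN$ there exists $\eta\in\NN$ with the following property. Let $J$ have a $b$-sparse partition, let $P\subseteq V(J)$ contain an end of each cross edge, and let every vertex have a list of at most $n$ colors. Then we can delete at most one color from the list of each vertex in $P$ so that, in every coloring from the new lists, each monochromatic component with at most $c$ vertices in each part has at most $\eta$ vertices.
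\end{lemma}

\begin{proof}
For a subtree or set of nodes $S$, let $V_S:=\bigcup_{x\in S}V_x$. An edge of $J$ \emph{leaves} $S$ if it has exactly one end in $V_S$. We define a hierarchy of subtrees called \emph{pieces}. Each piece is joined to the rest of $T$ by at most two edges, so at most $2b$ edges of $J$ leave it.

The only piece of level $0$ is $T$. Given a piece $S$, mark each node of $S$ that has a neighbor in $T-S$ or whose part contains an end of an edge leaving $S$. If $S=T$, mark one arbitrary node. The \emph{core} $R(S)$ consists of the marked nodes and the nodes of degree at least $3$ in the smallest subtree containing them. Then $|R(S)|\leq4b+4$, and each component of $S-R(S)$ is joined to the rest of $T$ by at most two edges. These components are the \emph{children} of $S$, and are pieces of the next level. Each node is in exactly one core.

Suppose that $e$ leaves a piece $S$ with parent $S'$. One end of $e$ is in $V_{R(S)}$, so $e$ does not leave $S'$. Therefore:
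\begin{equation}\label{ends}
\text{the other end of $e$ is in $V_{R(S')}$, or in $V_{R(S'')}$ for another child $S''$ of $S'$.}
\end{equation}

Let $N:=4bn+2$. For each piece $S^*$ whose level is a multiple of $N$, let $\gamma_1,\gamma_2,\dots$ be the colors in the lists of those vertices of $V_{S^*}$ that are ends of edges leaving $S^*$. There are at most $2bn$ such colors. For each $j$ and each edge leaving a descendant of $S^*$ that is $2j$ levels below $S^*$, delete $\gamma_j$ from the list of an end of this edge in $P$. By \eqref{ends}, a vertex in a core of level $\ell$ is only affected by edges leaving pieces of level $\ell$ or $\ell+1$. Just one of these levels is even. It determines $j$ and the level of $S^*$, and hence $S^*$, since the vertex is in $V_{S^*}$. So each list loses at most one color.

Let $K$ be a monochromatic component with at most $c$ vertices in each part. Let $S_0$ be the piece of largest level with $V(K)\subseteq V_{S_0}$. If $K$ meets $V_S$ for a proper descendant $S$ of $S_0$, then an edge of $K$ leaves $S$. If $S=S^*$ has level divisible by $N$, then $K$ has one of its colors $\gamma_j$, so $K$ meets no descendant $2j$ levels below $S^*$. Thus $K$ meets no piece $2N$ levels below $S_0$. Now let $S$ be $S_0$ or a descendant. By \eqref{ends}, an edge leaving a child of $S$ has an end in $V_{R(S)}$, or has a node of $R(S)$ internal to its route. So $K$ meets at most $(4b+4)(cb+b)$ children of $S$. Hence $K$ meets boundedly many cores, each in at most $(4b+4)c$ vertices.
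\end{proof}

\begin{corollary}\label{prunetw}
For all $w,d,n\in\NN$ there exists $\eta\in\NN$ such that, in a graph with treewidth at most $w$, maximum degree at most $d$ and lists of size at most $n$, we can delete at most one color from each list so that every coloring from the new lists has clustering $\eta$.
\end{corollary}

\begin{proof}
Such a graph has a partition into parts of bounded size, indexed by a tree, in which every route is a single edge \cite{DO}. Apply Lemma~\ref{prune}.
\end{proof}

\section{Graphs on Surfaces}\label{surfaces}

This section adapts the islands of Esperet and Ochem \cite{EO} and the sparsifiers of Dvo\v{r}\'ak and Norin \cite{DNweak}. We need a version that avoids a prescribed small set of vertices.

Let $\Pi$ be a graph embedded in a surface. A vertex is \emph{interior} if every face incident with it is an open disc bounded by a triangle. The neighbors of an interior vertex of degree $6$, in their cyclic order, form a cycle called its \emph{link}. A \emph{configuration} is a non-empty set $Q\subseteq V(\Pi)$ of one of the following types:
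\begin{itemize}
\item[(C1)] every vertex of $Q$ has at most two neighbors outside $Q$;
\item[(C2)] $Q$ consists of one interior vertex of degree at most $5$;
\item[(C3)] $Q$ is the set of vertices at distance at most $2$ from some vertex $v$, and they are all interior and of degree $6$.
\end{itemize}

\begin{lemma}\label{unavoidable}
Let $\eps:=10^{-4}$. For every $g$ there exists $c\geq37$ such that if $\Pi$ has $n\geq c$ vertices and is embedded in a surface of Euler genus at most $g$, then every set $B$ of at most $\eps n$ vertices is disjoint from some configuration of size at most $c$.
\end{lemma}

\begin{proof}
Choose $c\geq\max\{37,12g/\eps\}$ so large that there is always a set $S$ of at most $\eps n$ vertices for which each component of $\Pi-S$ has at most $c$ vertices. This is possible by the separator theorem; see \cite[Section~3]{DN}. Suppose that the desired configuration does not exist.

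By (C1), each non-empty subset of a component of $\Pi-S-B$ contains a vertex with three neighbors outside the subset. Removing such vertices one at a time shows that $e:=|E(\Pi)|\geq3(1-2\eps)n$. Let $\ell(f)$ be the total boundary length of a face $f$, and let $\chi(f)$ be its Euler characteristic, which is $1$ for a disc and at most $0$ otherwise. Euler's formula gives
\[e\leq3n+3g-\sum_f\big(\ell(f)-3\chi(f)\big).\]
A disc bounded by a triangle contributes $0$ to the sum, and any other face contributes at least $\ell(f)/4$. So at most $4(6\eps n+3g)\leq25\eps n$ vertices are neither interior nor isolated. Isolated vertices lie in $B$ by (C1). Thus the set $V^+$ of interior vertices outside $B$ has size at least $(1-26\eps)n$. By (C2), they all have degree at least $6$. Since $2e\leq6n+6g$,
\[\sum_{v\in V^+}(\deg v-6)+\sum_{v\notin V^+}\deg v\leq157\eps n.\]
Let $V_6$ be the set of vertices in $V^+$ of degree $6$. Then $|V_6|\geq(1-183\eps)n$, and the degrees of the vertices outside $V_6$ sum to at most $7\cdot157\eps n$. So at most $49\cdot157\eps n<|V_6|$ vertices of $V_6$ are within distance $2$ of a vertex outside $V_6$. Any other vertex of $V_6$ gives a configuration (C3), a contradiction.
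\end{proof}

\begin{lemma}\label{reducible}
Let $Q$ be a configuration whose vertices have lists of size $3$. Every coloring of $\Pi-Q$ extends to $Q$ from these lists so that, if $u\in Q$ has a neighbor of its own color outside $Q$, then $u$ is interior and has no other neighbor of its own color.
\end{lemma}

\begin{proof}
For (C1), avoid the colors of the outside neighbors. For (C2), use a color that appears on at most one neighbor.

Consider (C3). For $w\in N(v)$, let $w^*$ be the vertex opposite $v$ on the link of $w$. Call $u\in Q$ a \emph{corner} if it has at least three neighbors outside $Q$. Suppose that $u$ is at distance $2$ from $v$, is adjacent to $w\in N(v)$, and is not $w^*$. Then the link of $w$ has consecutive vertices $v,x,u,w^*$ with $x\in N(v)$. So $v,w,u,x^*$ are consecutive on the link of $x$, and $w^*,w,x,x^*$ are consecutive on the link of $u$. These four vertices are in $Q$, so $u$ is not a corner.

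Hence if a corner $u$ is adjacent to $w\in N(v)$, then $u=w^*$, and $u$ has exactly three neighbors in $Q$, consecutive on its link with $w$ in the middle. So $w$ is unique. The other two of these neighbors are at distance $2$ from $v$ and adjacent to $w$, so they are not corners.

First color the non-corners at distance $2$ from $v$, avoiding their outside neighbors. Each corner now has five colored neighbors. Give it a color that appears on at most one of them. Finally color $v$ and its neighbors, with $w$ avoiding the color of $w^*$ whenever $w^*$ is a corner.
\end{proof}

\section{Using the Graph Minor Structure Theorem}

A graph is \emph{$k$-almost-embeddable} if, after deleting at most $k$ \emph{apex} vertices, it is the union of a graph $\Gamma_0$ embedded in a surface of Euler genus at most $k$ and at most $k$ disjoint graphs called \emph{vortices}, as follows. The vortices are assigned disjoint closed discs. Each disc meets $\Gamma_0$ exactly in the vertices $v_1,\dots,v_n$ that its vortex shares with $\Gamma_0$, and these appear in order on its boundary. The vortex has a path decomposition of width at most $k$ whose $i$-th bag contains $v_i$. We use three known facts.
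\begin{itemize}
\item For every $H$ there exists $k$ such that every graph with no $H$-minor has a tree decomposition with $k$-almost-embeddable torsos \cite{RS}.
\item The $k$-almost-embeddable graphs exclude some complete graph as a minor \cite{JW}.
\item In a $k$-almost-embeddable graph with no apex vertices, each ball of radius $r\geq1$ induces a graph of treewidth $O_k(r)$ \cite{Grohe}.
\end{itemize}

Call a graph $\Gamma$ \emph{$h$-tame} if it has no $K_h$-minor, and there is a partition $(A,C,F)$ of $V(\Gamma)$ and an embedding of $\Gamma[F]$ in a surface of Euler genus at most $h$ such that:
\begin{itemize}
\item[(S1)] $|A|\leq h$;
\item[(S2)] for each $r\in\NN$, the vertices at distance at most $r$ from $C$ in $\Gamma-A$ induce a graph of treewidth at most $hr$;
\item[(S3)] if a triangle of $\Gamma[F]$ bounds an open disc containing a vertex of $F$, then the closure of this disc contains $F$.
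\end{itemize}

\begin{lemma}\label{structure}
For every $H$ there exists $h$ such that every graph with no $H$-minor is a spanning subgraph of a graph $\Gamma$ that has a tree decomposition in which neighboring bags intersect in cliques and each bag induces an $h$-tame graph.
\end{lemma}

\begin{proof}
Start with the union of the almost-embeddable torsos. In each bag, let $A$ be the set of apex vertices, $C$ the set of vertices in vortices, and $F$ the rest. Make each vertex of $A$ adjacent to all other vertices of the bag. This changes no other bag.

For (S2), delete $A$ and add to each vortex a vertex adjacent to the whole vortex. The vertices within distance $r$ of $C$ lie in at most $k$ balls of radius $r+1$. So each component that they induce lies in one ball of radius $k(2r+3)$, and the third fact applies. A triangle of $\Gamma[F]$ avoids the vortex discs. So if it violates (S3), then together with $A$ it forms a clique whose deletion disconnects the bag. This property, (S1) and (S2) are inherited by induced subgraphs.

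As long as some bag is disconnected by a clique, split it into two smaller neighboring bags that intersect in this clique. Every clique of the old bag lies in one of the new bags, so the rest of the tree can be reattached. When this process ends, (S3) holds.
\end{proof}

We allow a bounded number of precolored vertices. Say that $G$ is \emph{$(s,k,\eta)$-extendable} if the following holds. Let $X\subseteq Z\subseteq V(G)$ with $|Z|\leq k$, and suppose that each vertex outside $Z$ has at most $s-1$ neighbors in $X$ and a list of $s+2$ colors. Then every coloring of $Z$ extends from these lists to a coloring of $G$ with clustering $\eta$ in which no edge between $X$ and $V(G)-Z$ is monochromatic.

\begin{lemma}\label{torso}
For all $s,t,h,k\in\NN$ there exists $\eta\in\NN$ such that if $G$ is a spanning subgraph of an $h$-tame graph $\Gamma$ and $G$ has no $K_{s,t}$ subgraph, then $G$ is $(s,k,\eta)$-extendable.
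\end{lemma}

\begin{proof}
Color each vertex of $A-Z$ differently from its $G$-neighbors in $X$, and add it to $Z$. Let $\eps$ and $c$ be given by Lemma~\ref{unavoidable} with $g=h$. Let $b$ be given by Theorem~\ref{order}, and put $\kappa:=b+2^bt+1$ and $d:=8b\kappa/\eps$.

For $Z\subseteq W\subseteq V(G)$, a vertex of $W$ is \emph{high in $W$} if it is in $Z$ or has degree greater than $d$ in $\Gamma[W]$. Otherwise it is \emph{low}. It is \emph{good} if it is low and has at most $s-1$ high neighbors in $G[W]$. By Lemma~\ref{growth}, at most $\kappa(|Z|+2b|W|/d)$ vertices of $W$ are not good. So there is a bounded $n_0\geq2c$ such that this number is at most $\eps|W|/2$ whenever $|W|>n_0$. In that case, either $C$ contains a good vertex, or $|F\cap W|\geq|W|/2$ and Lemma~\ref{unavoidable} gives a configuration of at most $c$ good vertices in $\Gamma[F\cap W]$.

We thus obtain sets $V(G)=W_0\supset W_1\supset\dots\supset W_p\supseteq Z$ with $|W_p|\leq n_0$, where $Q_i:=W_i-W_{i+1}$ consists of vertices that are good in $W_i$. Each $Q_i$ is either one vertex of $C$, or a configuration of size at most $c$ in $\Pi_i:=\Gamma[F\cap W_i]$, in which case $|V(\Pi_i)|\geq c$.

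Let $J$ be the spanning subgraph of $G-Z$ formed by the edges whose ends are both low in some $W_i$. Considering the first $W_i$ in which a vertex is low shows that $J$ has maximum degree at most $d$. Let $c':=c(d+1)$. Let $J'$ be the graph on $C-W_p$ in which two vertices are adjacent if their distance in $J$ is at most $c'+1$. By (S2), $J'$ is a subgraph of the $(c'+1)$-th power of a graph of bounded degree and treewidth. So $J'$ has bounded degree and treewidth. Apply Corollary~\ref{prunetw} to shorten the lists on $J'$.

Color each vertex of $W_p-Z$ differently from its $G$-neighbors in $X$. Then color $Q_{p-1},\dots,Q_0$ in turn. Each vertex of $Q_i$ first discards the colors of its high neighbors in $G[W_i]$. A vertex of $C$ then takes any remaining color. If $Q_i\subseteq F$, then three colors remain in each list, and we apply Lemma~\ref{reducible} to $\Pi_i$. No edge of $G$ between $X$ and $V(G)-Z$ is monochromatic, and every monochromatic edge of $G$ with an end outside $W_p$ is in $J$.

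Call $u\in Q_i\cap F$ a \emph{leaf} if it has a $\Gamma$-neighbor $u'\in F\cap W_{i+1}$ of its own color. Then $u$ is interior in $\Pi_i$, and $u'$ is its only neighbor of that color in $\Pi_i$. We claim that $u'$ is not a leaf. Otherwise $u'$ is interior in some $\Pi_j$ with $j>i$ and $|V(\Pi_j)|\geq c$. Then $u$ lies in a face of $\Pi_j$ that is an open disc bounded by a triangle, contrary to (S3).

So each monochromatic component of $G[F-W_p]$ is a subset of one $Q_i$, together with leaves attached to it by edges of $J$. It therefore has at most $c'$ vertices. If a monochromatic component $K$ of $G-W_p$ meets $C$, then $V(K)\cap C$ is connected in $J'$, and so has bounded size. Every vertex of $K$ is within distance $c'$ of this set in $J$, so $K$ has bounded size. Finally, at most $dn_0$ monochromatic edges have exactly one end in $W_p$. Hence the clustering is bounded.
\end{proof}

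\section{Main Proofs}\label{main}

The next result, with $Z=\emptyset$, gives Theorem~\ref{subgraph}.

\begin{theorem}\label{extend}
For all $s,t,k\in\NN$ and every graph $H$ there exists $\eta\in\NN$ such that every graph $G$ with no $H$-minor and no $K_{s,t}$ subgraph is $(s,k,\eta)$-extendable.
\end{theorem}

\begin{proof}
Let $X$, $Z$, the lists and the coloring of $Z$ be given. We regard the vertices of $Z$ as having lists of size one. Apply Lemma~\ref{structure} to $G-Z$. Add $Z$ to every bag, making each of its vertices adjacent in $\Gamma$ to all other vertices, and root the tree at a new node with bag $Z$. In the resulting decomposition $(B_x:x\in V(T))$, every bag induces an $h$-tame graph, for some bounded $h$.

Let $Y_x$ be the intersection of $B_x$ with the bag of its parent, or $\emptyset$ if $x$ is the root. This is a clique of $\Gamma$, so $|Y_x|<h$. The sets $V_x:=B_x-Y_x$ partition $V(G)$. Let $D_x$ be the union of $V_x$ and the parts of all descendants of $x$. Order $V(G)$ so that $X$ comes first, each part precedes the parts of its descendants, and each non-root part is ordered by Theorem~\ref{order}. Every vertex has at most $a$ earlier neighbors in $\Gamma$, where $a$ is bounded.

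Each cross edge of $G$ has the form $vz$ with $v\in V_x$ and $z\in Y_x$. Call it \emph{hard} if $z$ is among the first $s-1$ $G$-neighbors of $v$ in $Y_x$. Otherwise call it \emph{soft}, and call $v$ a \emph{portal}. All edges between $X$ and $V(G)-Z$ are hard.

If $vz$ is soft, then $v$ is a common $G$-neighbor of $z$ and of $s-1$ earlier $\Gamma$-neighbors of $z$. So each vertex is an end of at most $d:=h+2^at$ soft edges. Every edge with exactly one end in $D_x$ has its other end in $Y_x$, so at most $hd$ of these edges are soft. Hence each part contains at most $hd$ portals, and our partition is $hd$-sparse for the graph $J$ obtained from $G$ by deleting the hard edges.

For each non-root node $x$, let $G_x$ be the graph on $B_x$ with the following edges: those of $G[V_x]$; the hard edges between $V_x$ and $Y_x$; and, for each child $y$ of $x$, an edge between every two vertices of $V_x$ that have soft edges to $D_y$. The last vertices lie in $Y_y$, so $G_x\subseteq\Gamma[B_x]$. Each vertex is an end of at most $hd$ edges of $G_x$ that are not in $G$, so $G_x$ has no $K_{s,t+shd}$ subgraph. By Lemma~\ref{torso}, $G_x$ is $(s,h+hd,\eta_0)$-extendable for a bounded $\eta_0$.

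Apply Lemma~\ref{prune} to $J$, with $P$ the set of portals and $c:=\max\{k,hd\eta_0\}$. Now color the non-root parts from the top down. For $V_x$, first give each portal a color from its shortened list that is not used on a vertex of $Y_x$ joined to it by a hard edge. Then extend to $G_x$, with $Y_x$ in the role of $X$, and $Y_x$ together with the portals of $V_x$ in the role of $Z$. No hard edge is monochromatic, so $G$ and $J$ have the same monochromatic components.

Let $K$ be one of them, and let $x$ be a non-root node. The subgraph of $K$ induced by $D_x$ has at most $hd$ components. Consider a path in this subgraph that has an internal vertex and meets $V_x$ exactly in its ends. Its interior lies in $D_y$ for one child $y$, and its first and last edges are soft, so its ends are adjacent in $G_x$. Thus each of these components meets $V_x$ within one monochromatic component of $G_x$. So $K$ has at most $c$ vertices in each part, and has bounded size by Lemma~\ref{prune}.
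\end{proof}

To deduce Theorem~\ref{classes}, we show that a large $K_{k-2,t}$ subgraph forces one of two structures along which the graph can be reduced. For $k=2$, every vertex counts as a common neighbor of the empty set.

\begin{lemma}\label{chain}
For all $k\geq2$ and $m\in\NN$ there exists $t\in\NN$ with the following property. Let $G$ have no $K_{k,m}$-minor and no $(I_{k-1}+P_m)$-minor. Let $U$ be a set of at most $k+1$ vertices, and let $A$ be a set of $k-2$ vertices with at least $t$ common neighbors. Then one of the following holds:
\begin{enumerate}
\item There is a non-empty set $C\subseteq V(G)-U$ with $|N(C)|\leq k-1$.
\item There are disjoint subsets $\{w_1\},C_1,\{w_2\},C_2,\{w_3\},C_3,\{w_4\}$ of $V(G)-(A\cup U)$ such that $w_1w_3,w_2w_4\notin E(G)$, $N(C_i)\subseteq A\cup\{w_i,w_{i+1}\}$ for $i\in[3]$, and $C:=C_1\cup C_2\cup C_3\cup\{w_2,w_3\}$ satisfies $N(C)\subseteq A\cup\{w_1,w_4\}$.
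\end{enumerate}
\end{lemma}

\begin{proof}
Let $G':=G-A$. Call a connected set in $G'$ \emph{rooted} if it contains a common neighbor of $A$. Choose $q$ so that every connected $q$-vertex graph has a vertex of degree at least $m$ or an $m$-vertex path. Then:
\begin{itemize}
\item[($\dagger$)] If $B$ is a non-empty connected set in $G'$, then no component of $G'-B$ contains $q$ disjoint rooted sets that are all adjacent to $B$.
\end{itemize}
Otherwise, enlarge these sets to a partition of the component into connected sets, and contract each of them and $B$. This gives $k-1$ vertices complete to a connected $q$-vertex graph, and hence an excluded minor.

Assume that Statement 1 fails. Then $G'$, and $G'-v$ for each $v$, has at most $k+1$ components. Take a component of $G'$ with at least $t/(k+1)$ common neighbors of $A$, and a minimal tree in it containing them. By ($\dagger$) with $|B|=1$, this tree has maximum degree less than $(k+1)q$. So for any fixed $n$, if $t$ is large then some path of the tree contains $n$ vertices each of which is a common neighbor of $A$ or has degree at least $3$. Cutting the tree between these vertices and enlarging the pieces, we partition the component into rooted sets $T_1,\dots,T_n$ with $T_i$ adjacent to $T_{i+1}$.

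Call a pair $i<j$ a \emph{chord} if $T_i$ is adjacent to $T_j$. Its \emph{interior} is $\{i+1,\dots,j-1\}$. Applying ($\dagger$) to the union of the sets before an interval, and to the union of those after it, gives:
\begin{itemize}
\item[($\ddagger$)] In any interval of $[n]$, fewer than $2q$ indices form a chord with an index outside the interval.
\end{itemize}
In particular, there is no sequence of $2q$ chords, each in the interior of the previous one.

Let $p:=8q+2$, $\lambda_{2q}:=1$, $\lambda_j:=(2q+k+2)(p\lambda_{j+1}+1)$ for $0\leq j<2q$, and $n:=\lambda_0$. Start with $\Lambda_0:=[n]$. If the interval $\Lambda_j$ contains a chord whose interior has size at least $\lambda_{j+1}$, let $\Lambda_{j+1}$ be that interior. This process stops at some $j<2q$. Delete from $\Lambda_j$ the indices counted in ($\ddagger$) and the indices $i$ with $T_i\cap U\neq\emptyset$. Some $p\lambda_{j+1}$ consecutive indices survive. Grouping them into runs of length $\lambda_{j+1}$ gives rooted sets $S_1,\dots,S_p$, disjoint from $U$, with $N_{G'}(S_\ell)\subseteq S_{\ell-1}\cup S_{\ell+1}$ for $1<\ell<p$. Let $E_0:=S_1$ and $E_5:=S_p$, and group the others, in order, into unions $E_1,\dots,E_4$ of $2q$ sets each.

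Suppose that for some $i\in[4]$, $G[E_i]$ has two disjoint paths $P,P'$ from $N(E_{i-1})$ to $N(E_{i+1})$. Both meet each $S_\ell\subseteq E_i$. In each such $S_\ell$, take a shortest path from a common neighbor of $A$ to $P\cup P'$. By symmetry, $q$ of these paths end on $P$. For each of them, the component of $G[S_\ell]-V(P')$ containing it is rooted, meets $P$, and is adjacent to $P'$. This contradicts ($\dagger$) with $B=V(P')$.

By Menger's theorem, each $E_i$ with $i\in[4]$ has a partition $(E_i^-,\{w_i\},E_i^+)$ with no edge between $E_{i-1}\cup E_i^-$ and $E_i^+\cup E_{i+1}$. Statement 2 holds with $C_i:=E_i^+\cup E_{i+1}^-$.
\end{proof}

The ``only if'' part of Theorem~\ref{classes} is proved in \cite[Section~2]{DN}. For $k=1$ the ``if'' part is clear, since all components have bounded size. For $k\geq2$ it follows from the next theorem with $X=Y=\emptyset$. Precoloring a small cutset, as we do with $X$, is a standard device \cite{KM,Wood}.

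\begin{theorem}
For all $k\geq2$ and $m\in\NN$ there exists $\eta\in\NN$ with the following property. Let $G$ have no $K_{k,m}$-minor and no $(I_{k-1}+P_m)$-minor, and let $L$ assign $k$ colors to each vertex. Let $X,Y\subseteq V(G)$ be disjoint, with $|X|\leq k-1$ and $|Y|\leq1$. Then every $L$-coloring of $X\cup Y$ extends to an $L$-coloring of $G$ such that:
\begin{itemize}
\item no edge between $X$ and $V(G)-(X\cup Y)$ is monochromatic;
\item each monochromatic component of $G-X$ has at most $3\eta$ vertices, and at most $\eta$ if it meets $Y$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $t$ be given by Lemma~\ref{chain}. Let $\eta:=t$ if $k=2$. Otherwise use Theorem~\ref{extend} to choose $\eta$ so that graphs with no $K_{k,m}$-minor and no $K_{k-2,t}$ subgraph are $(k-2,k+kt,\eta)$-extendable. We use induction on the number of uncolored vertices. Let $r$ be one of them, and put $U:=X\cup Y\cup\{r\}$.

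Suppose that Statement 1 of Lemma~\ref{chain} holds. Color $G-C$ by induction. Then color $G[C\cup N(C)]$ by induction, with $(N(C),\emptyset)$ in place of $(X,Y)$. This is allowed since $r\notin C$. No edge between $C$ and $N(C)$ is monochromatic, so we are done.

Suppose that Statement 2 holds for some $(k-2)$-set $A$. Color $G-C$ by induction. Give $w_2$ a color not used on $A\cup\{w_1\}$, and give $w_3$ a color not used on $A\cup\{w_4\}$. For $i=1,2,3$, color $G[C_i\cup A\cup\{w_i,w_{i+1}\}]$ by induction, with $(X,Y)$ replaced respectively by
\[(A\cup\{w_1\},\{w_2\}),\qquad(A\cup\{w_2\},\{w_3\}),\qquad(A\cup\{w_4\},\{w_3\}).\]
Again no edge between $C$ and $N(C)$ is monochromatic. A monochromatic component containing $w_2$ or $w_3$ is covered by three sets of size at most $\eta$. Any other monochromatic component in $C$ lies in one $C_i$. So we are done.

Otherwise, by Lemma~\ref{chain}, no $k-2$ vertices have $t$ common neighbors. If $k=2$ then $|V(G)|<t$, and it suffices to avoid the color of $X$. If $k\geq3$, let $Z$ consist of $X\cup Y$ and the vertices with at least $k-2$ neighbors in $X$. Then $|Z|\leq k+kt$. Color $Z-(X\cup Y)$ with colors not used on $X$, and extend to $G$ by the choice of $\eta$.
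\end{proof}

\section{Coloring Graphs with No Odd Clique Minor}\label{oddsec}

We now prove Theorem~\ref{odd}. For $s\leq2$ the graph is bipartite, so fix $s\geq3$. After reducing along cutsets of size less than $s$, we spend two colors on a largest induced bipartite subgraph. Its maximality makes the rest of the graph sparse enough to be colored with $s$ colors.

Until the final proof, $G$ has no odd $K_{s+1}$-minor, and $U$ is a set of at most $s$ vertices such that
\begin{equation}\label{conn}
|N(C)|\geq s\quad\text{for every non-empty }C\subseteq V(G)-U.
\end{equation}
So deleting at most $s-1$ vertices leaves at most $s$ components. All bounds below are independent of $G$ and $U$.

We use two results of Geelen, Gerards, Reed, Seymour and Vetta.

\begin{theorem}[\cite{GGRSV}]\label{paths}
For every set $M$ of vertices in a graph and every $n\in\NN$, either there are $n$ disjoint odd paths with both ends in $M$, or some set of at most $2n-2$ vertices meets all such paths.
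\end{theorem}

By Gallai's theorem \cite{Gallai}, the same holds for paths of any positive length.

\begin{theorem}[{\cite[Theorem~13]{GGRSV}}]\label{block}
For every $\ell$ there exists $t_0\geq8\ell+2$ such that, for every $K_{t_0}$-minor in a graph $J$ with no odd $K_\ell$-minor, there is a set $Z$ of fewer than $8\ell$ vertices and a bipartite block of $J-Z$ that meets every branch set disjoint from $Z$.
\end{theorem}

\subsection{Building Odd Minors}

Two disjoint trees are \emph{doubly joined} if some vertex of one has neighbors in both color classes of the other. We need two elementary facts.
\begin{itemize}
\item[(O1)] $G$ does not contain $s+1$ disjoint, pairwise adjacent trees of which the first $s$ are pairwise doubly joined.
\item[(O2)] In a non-bipartite block, any two vertices are joined by paths of both parities. In particular, every vertex is on an odd cycle.
\end{itemize}
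For (O1), color the last tree, and then color each other tree so that it has a monochromatic edge to the last one. This would be an odd $K_{s+1}$-minor. For (O2), join the two vertices to an odd cycle by disjoint paths.

A connected subgraph $F$ of $G-a$ is \emph{odd at $a$} if it contains an odd path whose ends are both adjacent to $a$. Then some spanning tree of $F$ is doubly joined to $a$.

\begin{lemma}\label{hubs}
Let $|A|=s-1$ and $a\in A$. Let $F_1,\dots,F_{s^2}$ be disjoint connected subgraphs of one component of $G-A$, each adjacent to $a$ and odd at every vertex of $A-\{a\}$. Then none of them is odd at $a$. Consequently, $G-A$ does not have $s^3$ disjoint connected subgraphs that are each odd at every vertex of $A$.
\end{lemma}

\begin{proof}
Suppose that $F_1$ is odd at $a$. Enlarge the subgraphs until they cover the component. Choose $s-1$ of them, including $F_1$, whose vertices induce a connected graph, and one more, $F'$, adjacent to their union. Match the first $s-1$ with the vertices of $A$, pairing $F_1$ with $a$. In each, take a spanning tree doubly joined to its partner, and connect these into one tree $T$. So $T$ is doubly joined to every vertex of $A$.

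For each pair $\{a',a''\}\subseteq A$, named so that $a''\neq a$, take an unused $F_i$ and a spanning tree of it that is doubly joined to $a''$. Attach this tree to $a'$ by an edge. The $s-1$ trees grown from $A$, together with $T$ and a spanning tree of $F'$, contradict (O1). The last statement holds since $G-A$ has at most $s$ components.
\end{proof}

For $Z\supseteq U$, a \emph{$Z$-lobe} is a connected non-bipartite induced subgraph $Q$ of $G-Z$ with a vertex $v$, its \emph{base}, such that $N(V(Q)-\{v\})\subseteq Z\cup\{v\}$.

\begin{lemma}\label{lobes}
The number of pairwise disjoint $Z$-lobes is bounded in terms of $s$ and $|Z|$.
\end{lemma}

\begin{proof}
In each lobe $Q$, fix a non-bipartite block $D$. For $u\in V(D)$, let $Q_u$ be the vertex set of the component of $Q-E(D)$ containing $u$. These sets partition $V(Q)$.

We first bound the number of non-bipartite components $Q$ of $G-Z$. Let $A_u$ be the set of vertices in $N(Q)$ whose neighbors in $Q$ all lie in $Q_u$, and let $A_*$ be the rest of $N(Q)$. Partition $N(Q)$ into \emph{classes}: the non-empty sets $A_u$, and the single vertices of $A_*$. By (O2), vertices in different classes are joined by paths of both parities with non-empty interiors in $Q$.

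We claim that there are disjoint sets $S_1,\dots,S_s\subseteq N(Q)$, each a singleton or a pair from different classes, with no two singletons in the same class. Let $p$ be the number of classes. We may assume that $p<s$. The union of the sets $Q_u$ with $A_u=\emptyset$ has its neighbors in $A_*\cup\{u:A_u\neq\emptyset\}$, a set of size $p$. By \eqref{conn}, this union is empty, so $p=|A_*|+|V(D)|$. Now $N(Q_u)\subseteq A_u\cup A_*\cup(V(D)-\{u\})$, so $|A_u|\geq s-p+1$ for every $u$. Take one singleton from each class, and $s-p$ pairs from two of the sets $A_u$. This proves the claim.

Suppose that $s^2+1$ components have the same neighborhood and the same classes. Use one component for each pair $S_i$ to connect it, so that each $S_i$ lies in its own tree. For $i<j$, choose $a\in S_i$ and $a'\in S_j$ in different classes. Use two more components for an odd and an even $a$--$a'$ path, and add both paths, without $a'$, to the tree of $S_i$. The $s$ trees are now pairwise doubly joined. An unused component is adjacent to them all, contrary to (O1). So the number of non-bipartite components is bounded.

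Now consider arbitrary disjoint lobes. If the base of $Q$ lies in $Q_u$, then $N(V(Q)-Q_u)\subseteq Z\cup\{u\}$. By \eqref{conn}, this neighborhood contains an $(s-1)$-set $A\subseteq Z$. By (O2), each vertex of $A$ has a neighbor that is joined in $Q$ to the base by paths of both parities. It suffices to bound the number of lobes with a given $A$.

Delete from $G-Z$ the non-base vertices of these lobes. A remaining path between two bases, together with their lobes, is odd at every vertex of $A$. By Lemma~\ref{hubs} and Gallai's theorem, a set $Z'$ of fewer than $2s^3$ remaining vertices meets all such paths. The lobes with base outside $Z'$ lie in distinct non-bipartite components of $G-(Z\cup Z')$. Their number is bounded by the first part.
\end{proof}

\subsection{Deleting a Largest Bipartite Subgraph}

Let $R$ be a smallest set such that $U\subseteq R$ and $G-R$ is bipartite.

\begin{lemma}\label{exchange}
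For all $z,n\in\NN$ there exists $m\in\NN$ such that if $|Z|\leq z$ and $M\subseteq R$ with $|M|\geq m$, then $G-Z$ has $n$ disjoint odd paths with both ends in $M$.
\end{lemma}

\begin{proof}
Suppose that there are no such paths. By Theorem~\ref{paths}, a set $Z_1\supseteq Z\cup U$ of bounded size meets all odd paths with both ends in $M$. Add to $G-Z_1$ a vertex $\rho$ adjacent to $M-Z_1$. It is on no odd cycle, so the blocks containing it are bipartite by (O2). Let $\Omega$ be the set of vertices other than $\rho$ in these blocks. Then $G[\Omega]$ is bipartite, $M-Z_1\subseteq\Omega$, and each component of $G-Z_1-\Omega$ has at most one neighbor in $\Omega$.

For $v\in\Omega$, consider the subgraph induced by $v$ and the components adjacent to it. The non-bipartite subgraphs of this form are disjoint $Z_1$-lobes. Add their bases to $Z_1$, giving a set $Z_2$ of bounded size by Lemma~\ref{lobes}. The components of $G-Z_2$ that meet $\Omega$ are bipartite. Let $B$ be the union of their vertex sets, and let $R':=(R-B)\cup Z_2$. Then $U\subseteq R'$, and $G-R'$ is the disjoint union of $G[B]$ and a subgraph of $G-R$. So
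\[|R|\leq|R'|\leq|R|-(|M|-|Z_2|)+|Z_2|,\]
and $|M|\leq2|Z_2|$ is bounded.
\end{proof}

\begin{lemma}\label{sparse}
There exists $t$, depending only on $s$, such that:
\begin{itemize}
\item[(P1)] $G[R]$ has no $K_t$-minor.
\item[(P2)] $G[R]$ has no $K_{s-1,t}$ subgraph.
\item[(P3)] If $|A|=s-2$ and $a\notin A$, then $G[R]-(A\cup\{a\})$ does not have $t$ disjoint edges $u_iv_i$ with $u_i$ adjacent to all of $A$ and $v_i$ adjacent to $a$.
\item[(P4)] If $|A|=s-2$, then the common neighbors of $A$ in $R$ induce a graph of treewidth less than $t$.
\end{itemize}
\end{lemma}

\begin{proof}
We suppose that a property fails for large $t$, and derive a contradiction.

(P1) Apply Theorem~\ref{block} in $G$ to $t_0$ of the branch sets, with $\ell=s+1$. We obtain $Z$ and a bipartite block $D$ of $G-Z$. Each component of $G-Z-V(D)$ has at most one neighbor in $D$, so it cannot contain a set adjacent to two disjoint connected subgraphs of $G-Z$ that meet $D$. Hence every branch set disjoint from $Z$ meets $D$. So one color class of $D$ contains a set $M$ of at least $(t-8\ell)/2$ vertices of $R$. No odd path of $G-Z$ has both ends in $M$, contrary to Lemma~\ref{exchange}.

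(P2) Let $A$ and $M$ be the sides of the subgraph, with $|A|=s-1$. Lemma~\ref{exchange} gives $s^3$ disjoint odd paths in $G-A$ with ends in $M$, contrary to Lemma~\ref{hubs}.

(P3) Let $A':=A\cup\{a\}$, and let $n>s^2$ be large. Lemma~\ref{exchange} gives $5sn$ disjoint odd paths in $G-A'$ with ends among the $u_i$. To a path with ends $u_i,u_j$, add the edges $u_iv_i$ and $u_jv_j$. Each path gains at most two vertices, and different paths gain different vertices. So the intersection graph of the resulting subgraphs is $4$-degenerate. Hence we can choose $n$ of them, $F_1,\dots,F_n$, that are disjoint and lie in one component of $G-A'$.

Each $F_\ell$ is adjacent to $a$ and odd at every vertex of $A$. By Lemma~\ref{hubs}, it is not odd at $a$. So $F_\ell$ is not bipartite, since otherwise its vertices $v_i$ and $v_j$ would be in different color classes. Let $D_\ell$ be an odd cycle of $F_\ell$. It uses an added edge, so it contains a neighbor $x_\ell$ of $a$. Let $C_\ell$ be the component of $G-A'-x_\ell$ containing $D_\ell-x_\ell$.

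Suppose that $C_\ell$ meets another of the subgraphs. Take a shortest path $P$ in $C_\ell$ from $D_\ell-x_\ell$ to any of the others, say $F_{\ell'}$. Then $D_\ell\cup P\cup F_{\ell'}$ contains $x_\ell$--$x_{\ell'}$ paths of both parities, so it is odd at $a$. Using it in place of $F_\ell$ and $F_{\ell'}$ contradicts Lemma~\ref{hubs}. So $C_\ell$ meets no other $F_{\ell'}$. It also meets no other $C_{\ell'}$, since it would then be contained in $C_{\ell'}$. Thus the subgraphs induced by the sets $V(C_\ell)\cup\{x_\ell\}$ are disjoint. At least $n-s$ of them are $(A'\cup U)$-lobes, contrary to Lemma~\ref{lobes}.

(P4) Let $M$ be the set of common neighbors. A graph of large treewidth has a large matching and a long cycle. So $G[M]$ has disjoint edges $p_aq_a$ $(a\in A)$ and a long cycle $C$ avoiding them. Let $Z$ consist of $A$ and the ends of these edges.

We claim that $G-Z$ has an odd cycle $D$ with three consecutive vertices $x,y,z$ in $M$. If $C$ is odd, take $D=C$. Otherwise Lemma~\ref{exchange} gives an odd path in $G-Z$ with both ends in one color class of $C$. Cut it at its vertices on $C$. Some segment has the wrong parity for the bipartition of $C$. Together with a longest arc of $C$ between its ends, this segment forms $D$.

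Take the trees $y$, $z$, $D-\{y,z\}$, and the paths $ap_aq_a$ for $a\in A$. Each is a path of even length, so color it properly with red ends. In particular $x$ is red. Every two of these $s+1$ trees are joined by a red edge, which gives an odd $K_{s+1}$-minor.
\end{proof}

\subsection{Coloring the Rest}

An \emph{$r$-component} of a set $S$ of vertices in a graph $J$ is a maximal subset of $S$ that is connected in the $r$-th power of $J$. For $n=j+1$, the next lemma is the theorem of Bonamy et al.\ \cite{BBEGLPS} on asymptotic dimension. The passage to larger $n$ is a classical argument from dimension theory; see Ostrand \cite{Ostrand}.

\begin{lemma}\label{cover}
Let $J$ have no $K_h$-minor and put $j:=2$, or let $J$ have treewidth at most $h$ and put $j:=1$. For all $r\in\NN$ and $n\geq j+1$, there are sets $V_1,\dots,V_n\subseteq V(J)$ such that each vertex is missing from at most $j$ of them, and each $r$-component of each $V_i$ has diameter in $J$ bounded in terms of $h,r,n$.
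\end{lemma}

\begin{proof}
To pass from $n$ to $n+1$, take sets $V_1,\dots,V_n$ for $3r$. Let $V_i'$ be the set of vertices within distance $r$ of $V_i$. Each $r$-component of $V_i'$ lies within distance $r$ of a $3r$-component of $V_i$. Let $V'_{n+1}$ be the set of vertices missing from exactly $j$ of $V_1',\dots,V_n'$. Each vertex is missing from at most $j$ of the new sets. For $i\in[n]$, a vertex of $V'_{n+1}$ is in $V_i'$ only if it is in $V_i$. So two vertices of $V'_{n+1}$ within distance $r$ lie in the same sets $V_i$. Hence each $r$-component of $V'_{n+1}$ lies in an $r$-component of some $V_i$.
\end{proof}

\begin{lemma}\label{rest}
Let $X\subseteq R$ with $|X|\leq s-1$. Every map $X\to[s]$ extends to a map $R\to[s]$ such that no edge between $X$ and $R-X$ is monochromatic, and the clustering on $G[R-X]$ is bounded in terms of $s$.
\end{lemma}

\begin{proof}
Work in $G[R]$. Order $R-X$ by (P1) and Theorem~\ref{order}, and put $X$ in front. Then $|S(z)|\leq b$ for all $z$, where $b$ is bounded. For $v\in R-X$, let $\pi(v)$ consist of the first $s-2$ earlier neighbors of $v$, or all of them if there are fewer. An edge $zv$ of $G[R-X]$ with $z\prec v$ is \emph{light} if $z\notin\pi(v)$. In that case $\pi(v)\cup\{z\}$ is an $(s-1)$-subset of $S(z)$. By (P2), each vertex is an end of at most $d:=b+2^bt$ light edges.

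A light edge $uv$ is \emph{mixed} if $\pi(u)$ and $\pi(v)$ are distinct sets of size $s-2$. Let $z$ be the last vertex of their union, and name the ends so that $z\in\pi(v)$. We say that the edge \emph{selects} $(z,v)$. Note that $z$ is determined by $v$, and that $u\neq z$.

Each $z$ arises from boundedly many mixed edges. Indeed, if $u\prec z$ then $u\in S(z)$, which accounts for at most $bd$ edges. Otherwise $\pi(u)\cup\pi(v)\subseteq S(z)$. For each choice of these two sets, (P3) with $A=\pi(u)$ and $a\in\pi(v)-\pi(u)$ shows that there are fewer than $t$ disjoint such edges, and so at most $2td$ in all.

For each selected pair $(z,v)$ with $z\notin X$, remove $z$ from $\pi(v)$ and declare $zv$ light. Let $E$ consist of the vertices $v$ in selected pairs $(z,v)$ with $z\in X$, and the vertices of $R-X$ with $s-1$ neighbors in $X$. For the latter, reset $\pi(v):=X$. Then $|E|$ is bounded, and $\pi(v)$ always contains every neighbor of $v$ in $X$. The graph $J$ on $R-X$ formed by the light edges has bounded degree. Let $T:=\{v\in R-X-E:|\pi(v)|=s-2\}$. Every edge of $J[T]$ was light from the start and was not mixed. So $\pi$ is constant on each component of $J[T]$. By (P4), $J[T\cup E]$ has bounded treewidth.

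We next define sets $\Phi(v)\subseteq[s]$ of forbidden colors. Call $S\subseteq V(J)$ \emph{settled} if $\Phi$ is defined on $S$ and, for each $i\in[s]$, the components of $J[\{v\in S:i\notin\Phi(v)\}]$ have bounded size. Setting $\Phi(v):=\emptyset$ on $E$ settles $E$.

Suppose that $S$ is settled with bound $c$, and $S\subseteq S'$. Apply Lemma~\ref{cover} to $J[S']$ with $n=s$ and $r=c+1$, and put $\Phi(v):=\{i:v\notin V_i\}$ for $v\in S'-S$. Let $K$ be a connected subgraph of $J[S']$ on which $i$ is not forbidden. If $K$ is not within $S$, then $V(K)-S$ lies in one $r$-component of $V_i$, and all of $K$ is within distance $c$ of it. Since $J$ has bounded degree, $S'$ is settled. Do this first with $S'=T\cup E$ and $j=1$, and then with $S'=V(J)$ and $j=2$.

Now $|\pi(v)|+|\Phi(v)|$ is at most $(s-1)+0$ on $E$, at most $(s-2)+1$ on $T$, and at most $(s-3)+2$ elsewhere. So we can color $R-X$ in order, with each $v$ avoiding $\Phi(v)$ and the colors of $\pi(v)$. Every monochromatic edge with an end in $R-X$ is in $J$, and $V(J)$ is settled.
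\end{proof}

Theorem~\ref{odd} is the case $X=\emptyset$ of the following.

\begin{theorem}
For every $s\geq3$ there exists $\eta\in\NN$ with the following property. Let $G$ have no odd $K_{s+1}$-minor, and let $X\subseteq V(G)$ with $|X|\leq s-1$. Then every map $X\to[s+2]$ extends to a map $V(G)\to[s+2]$ that has clustering $\eta$ on $G-X$ and has no monochromatic edge between $X$ and $V(G)-X$.
\end{theorem}

\begin{proof}
Let $\eta$ be the bound from Lemma~\ref{rest}. We use induction on $|V(G)-X|$. Choose $r\in V(G)-X$, and put $U:=X\cup\{r\}$. Suppose that some non-empty $C\subseteq V(G)-U$ has $|N(C)|\leq s-1$. Color $G-C$ by induction, and then color $G[C\cup N(C)]$ by induction with $N(C)$ in place of $X$. No edge between $C$ and $N(C)$ is monochromatic, so we are done.

Otherwise \eqref{conn} holds. Rename the colors so that those on $X$ lie in $[s]$. Color $R$ by Lemma~\ref{rest}, and color $G-R$ properly with the colors $s+1$ and $s+2$.
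\end{proof}

\end{document}
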